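\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\title{Planes of half dimension in smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smooth hypersurface, linear subspace, Fermat hypersurface, Gauss map, B\'ezout theorem}
\subjclass[2020]{Primary: 14J70, 14N20; Secondary: 14C17}

\begin{document}

\begin{abstract}
We prove that a smooth complex hypersurface of fixed degree $d\ge3$ and dimension $2m$
contains at most $m^{(1+1/d+o(1))m}$ linear spaces of dimension $m$. The Fermat
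hypersurface contains $m^{(1+o(1))m}$ such spaces, so the growth exponent of the maximum
is determined to within $1/d$. For the spaces through a point with smooth polars, the
exponent is exactly $1$ in every degree.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex hypersurface $X\subset\PP^{2m+1}$ of degree $d\ge3$ contains no linear
space of dimension greater than $m$, and only finitely many of dimension $m$. Let
$M(m,d)$ be the largest number of $m$-planes in such a hypersurface. The problem of
finding this number is stated by J.~Starr in the appendix to \cite{BHB}. It includes the
$27$ lines on a cubic surface, the equality $M(1,4)=64$ of \cite{Segre,RS}, and the
equality $M(2,3)=405$ of A.~Degtyarev, I.~Itenberg and J.~C.~Ottem \cite{DIO}, which is
the starting point of this paper.

The maximum $405$ is attained by the Fermat cubic. In general, the Fermat hypersurface
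provides the lower bound
\[
M(m,d)\ge\Phi(m,d):=(2m+1)!!\,d^{m+1}.
\]
The general upper bound recorded in \cite{BHB} grows as $d^{(m+1)^2}$. Much better
estimates are known for $m\le2$. One has $M(1,d)\le11d^2-30d+18$ by \cite{BR}, and
$M(2,d)\le225d^3-1370d^2+1800d$ for $d\ge6$ by \cite{BM}, improving on \cite{PRST}. These
estimates come from lines having high contact with $X$, a method suited to degrees
greater than the dimension. The method of \cite{DIO} rests on the period map of cubic
fourfolds.

We consider the situation where the dimension is large compared to the degree. Here the
logarithms of the two general bounds have orders $m\log m$ and $m^2$. We show that the
Fermat hypersurface gives the correct order, and the correct coefficient up to $1/d$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
For each $\epsilon>0$ there is a constant $C=C(\epsilon)$ such that, for all $m\ge1$ and
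$d\ge3$,
\[
m^m\le M(m,d)\le d^{\,Cm}\,m^{(1+1/d+\epsilon)m}.
\]
The upper bound holds, more generally, for the number of $m$-planes in the smooth locus of
any complex hypersurface of degree $d$ in $\PP^{2m+1}$.
\end{theorem}

Since $\log\Phi(m,d)=m\log m+O(m\log d)$, we obtain the following consequence.

\begin{corollary}\label{cor.main}
For each fixed $d\ge3$,
\[
1\le\liminf_{m\to\infty}\frac{\log M(m,d)}{\log\Phi(m,d)}
\le\limsup_{m\to\infty}\frac{\log M(m,d)}{\log\Phi(m,d)}\le1+\frac1d.
\]
If $m,d\to\infty$ and $\log d=o(\log m)$, then $\log M(m,d)\sim\log\Phi(m,d)$.
\end{corollary}

The term $1/d$ is the price of locating one point on each plane, and it disappears if such
a point is given. Write the equation of $X$ as a symmetric $d$-linear form $F$. The
\emph{polars} of a point $x$ are the hypersurfaces $\{u\mid F(x^{d-j},u^j)=0\}$,
$2\le j\le d$, where an exponent indicates a repeated argument.

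\begin{theorem}[see \S\ref{proof.local}]\label{th.local}
For each $\epsilon>0$ there is a constant $C=C(\epsilon)$ with the following property. If
$X\subset\PP^{2m+1}$ is a smooth complex hypersurface of degree $d\ge3$ and all polars of
a point $x\in X$ are smooth, then at most $d^{\,Cm}m^{(1+\epsilon)m}$ of the $m$-planes in
$X$ pass through $x$. The Fermat hypersurface has such a point lying on at least $(m+1)!$
planes.
\end{theorem}

\begin{remark}
One expects that $M(m,d)=\Phi(m,d)$ for all large $m$. We do not prove this equality, and
we do not remove the term $1/d$ from Theorem~\ref{th.main}. The analogous statement for
the order of the automorphism group is known, see \cite{EL,YYZ}. The two problems are
related: the graph of any linear automorphism of a smooth form $f$ in $m+1$ variables is
an $m$-plane in the smooth hypersurface $f(u)=f(u')$. Thus Theorem~\ref{th.main} also
bounds the number of these automorphisms, less precisely than \cite{EL,YYZ}, but without
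any group theory.
\end{remark}

\begin{remark}
Theorem~\ref{th.main} fails in positive characteristic. If $q$ is a power of the
characteristic, the Fermat hypersurface of degree $q+1$ contains
$\prod_{i=0}^m(q^{2i+1}+1)>q^{(m+1)^2}$ planes, see \cite{Cheng}.
\end{remark}

As in the work on lines of high contact, we turn the planes into isolated solutions of a
polynomial system and apply B\'ezout's theorem. A plane depends on $(m+1)^2$ parameters,
and the task is to find a system with only $O(m)$ essential unknowns and small degrees.
This is done in three steps.

First, a general point of a plane defines a commutative product on $\C^{2m+2}$ for which
the plane is a subalgebra. Repeated squaring in this algebra recovers the plane from a
bounded number of its points. Second, we impose a tangency condition at a bounded number
of further points. An inequality for finite maps, Proposition~\ref{prop.rank}, shows that
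these conditions leave at most $\epsilon(m+1)$ infinitesimal degrees of freedom, which
can be removed by equations of high degree at little cost. Third, every multiplication
involves the inverse of the Hessian matrix, and a system with $S$ such divisions acquires
a factor of roughly $S^m$ in its B\'ezout number. We arrange the computation so that about
$m^{1/d}$ divisions suffice.

Several ingredients have precedents. The algebra attached to a cubic form and a quadratic
form is classical, see \cite{NTV}. Bounding a degree by the length of a computation goes
back to V.~Strassen \cite{Strassen}, and the way we save divisions resembles the
evaluation scheme of \cite{PS}. A comparison of degrees through the gradient map, which
underlies Proposition~\ref{prop.rank}, is used in a different form by C.~Yu \cite{Yu} in
his work on Fano schemes of lines.

Section~\ref{S.prelim} collects notation and standard facts. The three steps occupy
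\S\ref{S.reduction}, \S\ref{S.deform} and \S\ref{S.divisions}, and they are combined in
\S\ref{S.proofs}.

\section{Preliminaries}\label{S.prelim}

Throughout the paper, $r:=m+1\ge2$, $V:=\C^{2r}$, and $F$ is a form of degree $d\ge3$ on
$V$. The associated symmetric $d$-linear form is denoted by the same letter, so that
$F(u)=F(u^d)$. We write $\langle u,b\rangle$ for the pairing of $u\in V$ and $b\in V^*$.

\subsection{Planes and the Gauss map}\label{s.planes}
Define $G\colon V\to V^*$ by $G(u):=F(u^{d-1},\,\cdot\,)$. By a \emph{plane} we mean a
linear subspace $\Lambda\subset V$ of dimension $r$ such that $F|_\Lambda=0$ and
$G(u)\ne0$ for all nonzero $u\in\Lambda$. Thus, planes correspond to the $m$-planes in the
smooth locus of $\{F=0\}$.

Let $\Lambda^\perp\subset V^*$ be the annihilator of a plane $\Lambda$; it has dimension
$r$ and is dual to $V/\Lambda$. The map $G$ restricts to a homogeneous map
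$\Lambda\to\Lambda^\perp$ of degree $d-1$ whose only zero is the origin.

The tangent space to the Grassmannian $\Gr(r,V)$ at $\Lambda$ is
$\Hom(\Lambda,V/\Lambda)$. To an element $\varphi$ of this space we assign the form
\[
\Psi_\varphi(u):=\langle\varphi(u),G(u)\rangle,\qquad u\in\Lambda.
\]
Up to the factor $d$, this is the derivative of $F|_\Lambda$ in the direction $\varphi$.
Its differential at $u$ is denoted by $\nabla\Psi_\varphi(u)\in\Lambda^*$. Explicitly, for
$u'\in\Lambda$,
\begin{equation}\label{eq.gradient}
\nabla\Psi_\varphi(u)\cdot u'
=\langle\varphi(u'),G(u)\rangle+(d-1)F(\varphi(u),u^{d-2},u').
\end{equation}

\begin{lemma}[cf. \cite{BHB}]\label{lem.rigid}
If $\Psi_\varphi=0$, then $\varphi=0$. In particular, the set of planes is finite.
\end{lemma}

\begin{proof}
The $r$ components of $G|_\Lambda$ are forms in $r$ variables with no common nontrivial
zero, hence a regular sequence. Their syzygies are generated by the Koszul syzygies, whose
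coefficients have degree $d-1\ge2$. So there is no nonzero syzygy with linear
coefficients. It follows that each plane is an isolated point of the closed subscheme of
$\Gr(r,V)$ on which $F$ restricts to zero.
\end{proof}

\subsection{Polars and their algebra}\label{s.polars}
For $1\le j\le d-1$, put
\[
[u_1,\ldots,u_j]_x:=F(x^{d-1-j},u_1,\ldots,u_j,\,\cdot\,)\in V^*.
\]
If $x$ and all $u_i$ lie in a plane $\Lambda$, this covector lies in $\Lambda^\perp$. The
\emph{Hessian} is the symmetric map $H_x\colon V\to V^*$, $u\mapsto[u]_x$. Let
$\Delta(x):=\det H_x$. If $\Delta(x)\ne0$, we define a commutative, not necessarily
associative, product on $V$ by
\[
u\circ u':=H_x^{-1}[u,u']_x.
\]
The expression
\begin{equation}\label{eq.symmetric}
\langle u\circ u',H_xu''\rangle=F(x^{d-3},u,u',u'')
\end{equation}
is symmetric in $u,u',u''$. If $x\in\Lambda$ and $\Delta(x)\ne0$, then
$H_x\Lambda=\Lambda^\perp$, and hence $\Lambda\circ\Lambda\subset\Lambda$.

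A point $x\in\Lambda$ is called \emph{regular} if $[u^j]_x\ne0$ for all nonzero
$u\in\Lambda$ and all $1\le j\le d-1$. A point with smooth polars is regular in every plane
containing it.

\begin{lemma}\label{lem.regular}
The regular points form a dense open subset of $\Lambda$. If $x$ is regular, then
\begin{enumerate}
\item $\Delta(x)\ne0$, and $u\circ u\ne0$ for all nonzero $u\in\Lambda$;
\item the set $\{(u,u')\in\Lambda^2\mid u\circ u'=0\}$ has dimension at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed cone in $\Lambda^2$ meeting the diagonal only at the origin has dimension at most
$r$. This applies to $Z_j:=\{(x,u)\in\Lambda^2\mid[u^j]_x=0\}$, since $[u^j]_u=G(u)$. The
fibres of $Z_j$ over the first factor are cones. The set of $x$ with a nonzero fibre is
closed, because $\PP(\Lambda)$ is complete, and it is proper, because otherwise
$\dim Z_j\ge r+1$. This proves the first assertion.

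Let $x$ be regular. Then $H_x$ is injective on $\Lambda$, so $H_x\Lambda=\Lambda^\perp$.
If $H_xv=0$, then $v$ annihilates $H_x\Lambda$ by symmetry; hence $v\in\Lambda$ and $v=0$.
The rest of (1) is the condition $[u,u]_x\ne0$. Statement (2) follows from (1) and the
observation on cones.
\end{proof}

\subsection{B\'ezout's theorem}
We use the following standard form of the theorem.

\begin{theorem}[see {\cite{MS}, \cite[\S12.3]{Fulton}}]\label{th.Bezout}
Consider $a+b$ polynomials on $\C^a\times\C^b$. If the $i$-th one has degree at most $a_i$
in the first group of variables and at most $b_i$ in the second, then the number of
isolated common zeros is at most the coefficient of $h^a$ in $\prod_i(a_ih+b_i)$.
\end{theorem}

A common zero of a collection of functions on a smooth variety is \emph{simple} if their
differentials span the cotangent space at this point. Simple zeros are isolated.

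\begin{lemma}\label{lem.select}
Let $P_1\subset P_2$ be finite dimensional spaces of regular functions on a smooth variety
of dimension $N$, and let $\Sigma$ be a finite set of simple zeros of $P_2$. Assume that
the differentials of $P_1$ have rank at least $N_1$ at each point of $\Sigma$. Then there
are $N_1$ elements of $P_1$ and $N-N_1$ elements of $P_2$ of which all points of $\Sigma$
are simple zeros.
\end{lemma}

\begin{proof}
Each point of $\Sigma$ imposes a nonempty Zariski open condition on
$P_1^{N_1}\times P_2^{N-N_1}$.
\end{proof}

\subsection{The Fermat hypersurface}\label{s.Fermat}
Let $F=u_1^d+\ldots+u_{2r}^d$. Choose a perfect matching of the coordinates and impose, for
each of its pairs $i<j$, an equation $u_j=\xi_{ij}u_i$ with $\xi_{ij}^d=-1$. This gives
$\Phi(m,d)$ distinct planes, and $\Phi(m,d)\ge3^rr!\ge r^r\ge m^m$.

Fix $\xi$ with $\xi^d=-1$ and let $x=(1,\ldots,1,\xi,\ldots,\xi)$, with $r$ entries of each
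kind. The polars of $x$ are given by diagonal forms with nonzero coefficients, so they are
smooth. The point $x$ lies in the $r!$ planes $u_{r+\pi(i)}=\xi u_i$, where $\pi$ is a
permutation of $\{1,\ldots,r\}$. This proves the lower bounds in Theorems~\ref{th.main}
and~\ref{th.local}.

\section{Reduction to a bounded number of points}\label{S.reduction}

We construct a rational map $V^K\dashrightarrow\Gr(r,V)$ which, for every plane $\Lambda$,
sends a general element of $\Lambda^K$ to $\Lambda$. The number $K$ does not depend on
$r$.

\subsection{The construction}\label{s.construction}
Fix integers $k\ge1$ and $3\le e\le d$. Put
\[
K:=1+e(k+1),\qquad s:=\lceil r^{1/e}\rceil,
\]
and let $t=2^l$ be the smallest power of $2$ such that $t\ge ks^{1/k}$. Then
\begin{equation}\label{eq.st}
s\le2r^{1/e},\qquad 2\le t\le4k\,r^{1/(ek)}.
\end{equation}
The $t$-th powers of linear forms span the space of forms of degree $t$ in variables
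$\sigma=(\sigma_0,\ldots,\sigma_k)$, which has dimension $\binom{t+k}k\ge t^k/k!\ge s$.
Hence we can fix vectors $\tau_1,\ldots,\tau_s\in\C^{k+1}$ such that
\begin{equation}\label{eq.tau}
\text{the forms $(\tau_i\cdot\sigma)^t$, $1\le i\le s$, are linearly independent.}
\end{equation}
Since $s^e\ge r$, we can also fix a set $\cI\subset\{1,\ldots,s\}^e$ of exactly $r$
multi-indices.

Write a point of $V^K$ as $p=(x,y)$, where $y=(y_{a\nu})$, $1\le a\le e$, $0\le\nu\le k$.
Assume that $\Delta(x)\ne0$, and let $g\colon V\to V$ be the $l$-fold iterate of the map
$u\mapsto u\circ u$; it is homogeneous of degree $t$. Define
\[
z_{ai}:=g\Bigl(\sum_\nu\tau_{i\nu}y_{a\nu}\Bigr),\qquad 1\le a\le e,\quad1\le i\le s.
\]
For $I=(i_1,\ldots,i_e)\in\cI$, define the covectors
\begin{equation}\label{eq.b}
f_I:=[z_{1i_1},\ldots,z_{e-1,i_{e-1}}]_x,\qquad
b_I:=[z_{ei_e},H_x^{-1}f_I]_x.
\end{equation}
By \eqref{eq.symmetric}, for any $u\in V$ we have
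\begin{equation}\label{eq.adjoint}
\langle u,b_I\rangle=\langle u\circ z_{ei_e},f_I\rangle.
\end{equation}

Let $\Omega\subset V^K$ be the open set on which $\Delta(x)\ne0$ and the covectors $b_I$,
$I\in\cI$, are linearly independent. We have a morphism
\[
L\colon\Omega\to\Gr(r,V),\qquad L(p):=\bigcap_{I\in\cI}\ker b_I.
\]
If $\Lambda$ is a plane and $p\in\Omega\cap\Lambda^K$, then all $b_I$ lie in
$\Lambda^\perp$, so that $L(p)=\Lambda$.

\subsection{Independence of the covectors}
It remains to see that $\Omega$ meets $\Lambda^K$.

\begin{proposition}\label{prop.span}
Let $\Lambda$ be a plane and $x\in\Lambda$ a regular point. Then $(x,y)\in\Omega$ for a
general $y\in Y:=\Lambda^{K-1}$.
\end{proposition}

\begin{proof}
Assume, on the contrary, that the covectors $b_I$ are dependent for all $y\in Y$. Then the
set
\[
\Bigl\{([c],y)\in\PP^{r-1}\times Y\Bigm|\sum_Ic_Ib_I(x,y)=0\Bigr\}
\]
has dimension at least $\dim Y$. Hence, for some $c\ne0$, its fibre $Y_c\subset Y$ has a
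component of codimension at most $r-1$. All $b_I$ are homogeneous of degree $et$ in $y$,
so this component is a cone.

By \eqref{eq.tau}, the polynomial
\[
P(\sigma^1,\ldots,\sigma^e):=\sum_Ic_I\prod_{a=1}^e(\tau_{i_a}\cdot\sigma^a)^t,
\qquad\sigma^a\in\C^{k+1},
\]
is nonzero. Fix a point at which its value $P$ is nonzero; then all $\sigma^a\ne0$. Embed
$\Lambda^2$ linearly into $Y$ by sending $(u,u')$ to
\[
y_{a\nu}=\sigma^a_\nu u\quad(a<e),\qquad y_{e\nu}=\sigma^e_\nu u'.
\]
Then $\dim(Y_c\cap\Lambda^2)\ge2r-(r-1)=r+1$.

On the other hand, on $\Lambda^2$ we have
\[
\sum_Ic_Ib_I=P\cdot H_x\bigl(g(u')\circ\tilde g(u)\bigr),\qquad
\tilde g(u):=H_x^{-1}[g(u)^{e-1}]_x.
\]
As $x$ is regular, $g$ and $\tilde g$ are homogeneous maps $\Lambda\to\Lambda$ vanishing
only at the origin, and such maps are finite. Now Lemma~\ref{lem.regular}(2) gives
$\dim(Y_c\cap\Lambda^2)\le r$, a contradiction.
\end{proof}

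\section{First order deformations}\label{S.deform}

By Lemma~\ref{lem.rigid}, the condition $\Psi_\varphi=0$ excludes all deformations of a
plane. We show here that, within a space of $O(r)$ deformations of a suitable kind, almost
all dimensions are already excluded by the vanishing of $\nabla\Psi_\varphi$ at a bounded
number of points. We fix a plane $\Lambda$.

\subsection{An inequality between two ranks}
For a linear subspace $E$ of $\Hom(\Lambda,V/\Lambda)$, put
\[
\alpha(E):=\max_{u\in\Lambda}\dim\{\varphi(u)\mid\varphi\in E\},\qquad
\beta(E):=\max_{u\in\Lambda}\dim\{\nabla\Psi_\varphi(u)\mid\varphi\in E\}.
\]
Both numbers are at most $r$, and both maxima are attained at a general point.

\begin{proposition}\label{prop.rank}
For any subspace $E$, one has $\alpha(E)^2\le36\,r\,\beta(E)$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(E)$, $\beta=\beta(E)$ and $q=d-1$. We can assume that
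$\alpha>3\beta$, as otherwise $\alpha^2\le9\beta^2\le9r\beta$. We shall count the solutions
of one system in two ways.

The differential of the polynomial map
\[
\Psi\colon\Lambda\to E^*,\qquad\Psi(u)(\varphi):=\Psi_\varphi(u),
\]
has maximal rank $\beta$. Let $O\subset\Lambda$ be the dense open set of regular points at
which both maxima are attained. Choose $u_0\in O$, put $\lambda:=\Psi(u_0)$, and let $Z$ be
the irreducible component of $\Psi^{-1}(\lambda)$ through $u_0$. By the constant rank
theorem, $Z\cap O$ is smooth of dimension $r-\beta$, and its tangent spaces are the kernels
of the differential of $\Psi$.

Since $G|_\Lambda$ has no nontrivial zeros, it extends to a morphism $\PP^r\to\PP^r$,
$[u:w]\mapsto[G(u):w^q]$. Let $A\subset\Lambda^\perp$ be a general affine subspace of
dimension $\beta$. Its preimage is cut out by $r-\beta$ general members of a base point
free linear system of degree $q$. By Bertini's theorem, they meet $Z$ transversally in
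$q^{r-\beta}\deg Z$ points, all lying in $O$. For each of these points $u$, the pair
$(u,G(u))$ is a simple zero of the following system on $\Lambda\times A$:
\begin{gather}
G(u)=b,\label{eq.graph}\\
\langle\varphi(u),b\rangle=\lambda(\varphi),\qquad\varphi\in E.\label{eq.bilinear}
\end{gather}
Indeed, after the substitution \eqref{eq.graph}, the system reads $G(u)\in A$,
$\Psi(u)=\lambda$. Thus we have at least $q^{r-\beta}$ simple zeros.

At such a zero, the derivative of \eqref{eq.bilinear} with respect to $u$ is the covector
$u'\mapsto\langle\varphi(u'),G(u)\rangle$. By \eqref{eq.gradient}, it equals
\[
\nabla\Psi_\varphi(u)-q\,\langle\varphi(u),H_u(\,\cdot\,)\rangle.
\]
As a linear function of $\varphi\in E$, the first term has rank $\beta$. The second has
rank $\alpha$, because $H_u\colon\Lambda\to\Lambda^\perp$ is an isomorphism. Hence the
differentials of the equations \eqref{eq.bilinear} have rank at least $\alpha-\beta$.

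By Lemma~\ref{lem.select}, our points are simple zeros of $\alpha-\beta$ equations of
bidegree at most $(1,1)$ and $r+2\beta-\alpha$ equations of bidegree at most $(q,1)$.
Theorem~\ref{th.Bezout} yields
\[
q^{r-\beta}\le\binom{r+\beta}\beta q^{r+2\beta-\alpha}.
\]
Since $q\ge2$, we conclude that
\[
2^{\alpha-3\beta}\le\binom{r+\beta}\beta=\sum_j\binom rj\binom\beta j
\le\sum_j\frac{(r\beta)^j}{(j!)^2}\le\exp\bigl(2\sqrt{r\beta}\bigr)\le2^{3\sqrt{r\beta}}.
\]
Therefore $\alpha\le3\beta+3\sqrt{r\beta}\le6\sqrt{r\beta}$.
\end{proof}

\subsection{Test points}\label{s.test}
Let $p=(p_1,\ldots,p_K)\in\Omega\cap\Lambda^K$. The map $L$ is constant on
$\Omega\cap\Lambda^K$, so its differential at $p$ factors through a linear map
\[
L'_p\colon(V/\Lambda)^K\to\Hom(\Lambda,V/\Lambda).
\]
For $v=(v_1,\ldots,v_J)\in\Lambda^J$, define subspaces of $\Hom(\Lambda,V/\Lambda)$ by
\begin{align*}
E(p)&:=\bigl\{\varphi\bigm|\varphi=L'_p(\varphi(p_1),\ldots,\varphi(p_K))\bigr\},\\
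E(p,v)&:=\bigl\{\varphi\in E(p)\bigm|
\nabla\Psi_\varphi(v_1)=\ldots=\nabla\Psi_\varphi(v_J)=0\bigr\}.
\end{align*}
For $J\ge1$, call the pair $(p,v)$ \emph{good} if $\dim E(p,v)\le36K^2r/J$.

\begin{corollary}\label{cor.good}
The good pairs form a dense open subset of $\Lambda^{K+J}$. Moreover, each regular point
$x\in\Lambda$ is the first entry of a good pair.
\end{corollary}

\begin{proof}
The space $E(p,v)$ is the kernel of a matrix depending regularly on $(p,v)$, so the
condition is open. By Proposition~\ref{prop.span}, it suffices to find a suitable $v$ for
a given $p\in\Omega\cap\Lambda^K$.

An element of $E(p)$ is determined by its values at $p_1,\ldots,p_K$. Hence
$\alpha(E)\ge\dim E/K$ for every subspace $E\subset E(p)$. Start with $E_0:=E(p)$. Given
$E_{j-1}$, choose $v_j$ at which $\beta(E_{j-1})$ is attained, and let
$E_j\subset E_{j-1}$ be the kernel of $\varphi\mapsto\nabla\Psi_\varphi(v_j)$. By
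Proposition~\ref{prop.rank}, the numbers $n_j:=\dim E_j$ satisfy
\[
n_{j-1}-n_j\ge\frac{n_{j-1}^2}{36K^2r}.
\]
If $n_J>0$, it follows that $1/n_j-1/n_{j-1}\ge1/(36K^2r)$ for all $j\le J$. Summing, we
obtain $n_J\le36K^2r/J$.
\end{proof}

\section{Systems with few divisions}\label{S.divisions}

The vectors of \S\ref{s.construction} are rational functions whose denominators have
degree greater than $r$. Clearing all denominators would be too expensive. Instead, we
keep the result of each division as a new unknown.

Let $x$ range over an affine subspace of $V$ of dimension $a$, where $a=0$ or $a=r$. Let
$u_1,\ldots,u_M$ be further scalar variables, with positive integer weights
$\omega_1,\ldots,\omega_M$. A \emph{computation with $S$ divisions}, $S\ge1$, is a sequence
of vector variables $w_1,\ldots,w_S\in V$, with positive integer weights
$\mu_1,\ldots,\mu_S$, subject to equations
\begin{equation}\label{eq.division}
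H_xw_i=P_i(x,u,w_1,\ldots,w_{i-1}).
\end{equation}
Here each coordinate of $w_i$ has weight $\mu_i$, and $P_i$ is a $V^*$-valued polynomial
of degree at most $d$ in $x$ and of weighted degree at most $\mu_i$ in the other
variables.

On the open set $\Delta(x)\ne0$, equations \eqref{eq.division} express all $w_i$, and
hence any polynomial in $(x,u,w)$, as regular functions of $(x,u)$. We say that such a
polynomial has \emph{size} at most $D$ if both its degree in $x$ and its weighted degree in
$(u,w)$ are at most $D$.

\begin{proposition}\label{prop.count}
Let $R_1,\ldots,R_{a+M}$ be polynomials of sizes at most $D_1,\ldots,D_{a+M}$. Regarded as
functions of $(x,u)$ on the set $\Delta(x)\ne0$, they have at most
\[
(8dS)^a\,\frac{\prod_j2D_j}{\prod_i\omega_i}
\]
simple common zeros.
\end{proposition}

\begin{proof}
The simple zeros are finite in number, and each gives a simple zero of the square system
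formed by the $R_j$ and \eqref{eq.division}. Replace every scalar variable of weight
$\omega$, including the coordinates of the $w_i$, by $\zeta^\omega+\gamma$. Here $\zeta$ is
a new variable and $\gamma$ is a constant different from the values of the old variable at
our zeros. Each zero then has $\prod\omega_i\prod\mu_i^{2r}$ preimages, all of them simple
zeros of the new system, and weighted degrees become ordinary degrees. By
Theorem~\ref{th.Bezout}, the original number of zeros is at most the coefficient of $h^a$
in
\[
T(h):=\frac1{\prod_i\omega_i}\,\prod_{i=1}^S\Bigl(1+\frac{dh}{\mu_i}\Bigr)^{2r}
\prod_jD_j(1+h).
\]
If $a=0$, we are done. If $a=r$, this coefficient is at most $h^{-r}T(h)$ for any $h>0$.
Take $h=1/(dS)$ and use the inequalities $(1+1/S)^{2rS}<8^r$ and $1+h\le2$.
\end{proof}

\section{Proofs of the main results}\label{S.proofs}

The lower bounds were established in \S\ref{s.Fermat}. For the upper bounds, fix
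$0<\epsilon\le1$ and choose
\[
k:=\max\{3,\lceil1/\epsilon\rceil\},\qquad e:=\min\{d,k\},\qquad
J:=\lceil36K^2/\epsilon\rceil,
\]
with $K$, $s$ and $t=2^l$ as in \S\ref{s.construction}. The numbers $k,e,K,J$ are bounded
in terms of $\epsilon$ alone, and
\begin{equation}\label{eq.exponents}
\frac1e\le\frac1d+\epsilon,\qquad\frac K{ek}\le1+2\epsilon.
\end{equation}
For a good pair we now have $\dim E(p,v)\le\rho:=\lfloor\epsilon r\rfloor$.

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $\mathcal N$ be the number of planes of $F$; it is finite by Lemma~\ref{lem.rigid}.

\subsubsection*{The unknowns}
Fix a subspace $W\subset V$ of dimension $r$ complementary to all planes. Each translate of
$W$ meets each plane in a single point, and this identifies the set $V/W$ of translates
with the plane. By Corollary~\ref{cor.good}, we can choose translates
$A_1,\ldots,A_{K+J}$ such that, for every plane $\Lambda$, the points $\Lambda\cap A_i$
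form a good pair.

Our unknowns are
\[
p=(x,y)\in A_1\times\ldots\times A_K,\qquad v_j\in A_{K+j},\qquad
c_j=(c_{jI})\in\C^{\cI},\qquad1\le j\le J.
\]
They range over an affine space of dimension $N:=(K+2J)r$. On the open set
$\Delta(x)\ne0$, consider the equations
\begin{alignat}2
\langle u,b_I\rangle&=0,&\qquad&u\in\{x,y_{a\nu},v_j\},\quad I\in\cI,\label{eq.A}\\
G(v_j)&=\sum_{I\in\cI}c_{jI}b_I,&&1\le j\le J.\label{eq.B}
\end{alignat}
Each plane $\Lambda$ gives a solution $\theta_\Lambda$: take the points $\Lambda\cap A_i$,
and let $c_j$ be the coordinates of $G(v_j)\in\Lambda^\perp$ in the basis $\{b_I\}$.
Distinct planes give distinct solutions, since $\Lambda=L(p)$.

\subsubsection*{The tangent space}
Let $(\dot p,\dot v,\dot c)$ be a vector at $\theta_\Lambda$ annihilated by the
differentials of \eqref{eq.A} and \eqref{eq.B}, and put $\varphi:=L'_p(\dot p)$. Since
$L(p)$ is the common kernel of the $b_I$, we have
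\begin{equation}\label{eq.bdot}
\langle u',\dot b_I\rangle=-\langle\varphi(u'),b_I\rangle\qquad\text{for all
$u'\in\Lambda$}.
\end{equation}
Hence the derivative of \eqref{eq.A} says that $\dot u\equiv\varphi(u)\bmod\Lambda$ for
each of the vectors $u=x,y_{a\nu},v_j$. In particular, $\varphi\in E(p)$. As $\dot u\in W$,
the map $\varphi$ determines $\dot p$ and $\dot v$.

The derivative of \eqref{eq.B} is
\[
(d-1)F(v_j^{d-2},\dot v_j,\,\cdot\,)=\sum_I\dot c_{jI}b_I+\sum_Ic_{jI}\dot b_I.
\]
It determines $\dot c_j$, the covectors $b_I$ being independent. Evaluating it on
$u'\in\Lambda$ and using \eqref{eq.bdot}, we get
\[
(d-1)F(v_j^{d-2},\varphi(v_j),u')=-\langle\varphi(u'),G(v_j)\rangle.
\]
By \eqref{eq.gradient}, this means that $\nabla\Psi_\varphi(v_j)=0$.

Thus $(\dot p,\dot v,\dot c)\mapsto\varphi$ embeds the common kernel of the differentials
into $E(p,v)$. Consequently, the differentials of \eqref{eq.A}, \eqref{eq.B} have rank at
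least $N-\rho$ at each point $\theta_\Lambda$.

\subsubsection*{The divisions}
Give weight $1$ to the coordinates of $y$, and weight $t$ to those of $v_j$ and $c_j$. We
use the following computation.
\begin{enumerate}
\item Each of the $es$ vectors $z_{ai}$ is obtained by $l$ successive squarings, the
results having weights $2,4,\ldots,t$.
\item For each of the $K+J$ vectors $u$ in \eqref{eq.A} and each $i\le s$, we compute
$u\circ z_{ei}$, with weight $2t$.
\item For each $j\le J$ and $i\le s$, we compute, with weight $et$, the vector
\[
w_{ji}:=H_x^{-1}\sum_{I\in\cI,\ i_e=i}c_{jI}f_I.
\]
\end{enumerate}
All these steps have the form \eqref{eq.division}, and their number is
\[
S=s(el+K+2J).
\]
By \eqref{eq.adjoint} and \eqref{eq.b}, equations \eqref{eq.A} and \eqref{eq.B} can be
written as
\[
\langle u\circ z_{ei_e},f_I\rangle=0,\qquad G(v_j)=\sum_{i=1}^s[z_{ei},w_{ji}]_x.
\]
Thus the $r$ divisions in the definition of the individual covectors $b_I$ are never
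performed. In this form, the equations have degree at most $d$ in $x$ and weighted degree
at most $\max\{e+1,d-1\}\,t$. Hence their size is at most $D:=2dt$.

\subsubsection*{The remaining equations}
The function $b_I$ on $V^K$ is homogeneous of degree $d-1$, and its expansion involves
$H_x^{-1}$ exactly $e(t-1)+1\le et$ times. Since $\deg\Delta=2r(d-2)$, the covector
$\tilde b_I:=\Delta^{et}b_I$ is a polynomial in $p$ of degree at most $3r\cdot d\cdot et$.

Let $\delta(p)$ be the determinant of the covectors $\tilde b_I|_W$ in a fixed basis of
$W$; it does not vanish at the points $\theta_\Lambda$. Where $\delta\ne0$, let
$\pi_p\colon V\to L(p)$ be the projection along $W$. By Cramer's rule, $\delta(p)\pi_p$ is
a polynomial of degree $r$ in the coordinates of the $\tilde b_I$. Therefore,
\begin{equation}\label{eq.C}
F\bigl(\delta(p)\pi_p(u')\bigr)=0,\qquad u'\in V,
\end{equation}
are polynomial equations in $p$ of size at most $D':=3ed^2r^2t$. Note that
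$D\le D'\le2d^2r^2D$.

Equations \eqref{eq.C} hold at $\theta_\Lambda$. For $u'\in\Lambda$, the derivative of
\eqref{eq.C} along $(\dot p,\dot v,\dot c)$ is a nonzero constant times
$\Psi_\varphi(u')$. By Lemma~\ref{lem.rigid}, the vanishing of these derivatives forces
$\varphi=0$. Hence each $\theta_\Lambda$ is a simple zero of the system \eqref{eq.A},
\eqref{eq.B}, \eqref{eq.C}.

\subsubsection*{The count}
By Lemma~\ref{lem.select}, all points $\theta_\Lambda$ are simple zeros of $N-\rho$
polynomials of size at most $D$ and $\rho$ polynomials of size at most $D'$. The product of
the weights of the free variables $y,v,c$ is $t^{2Jr}$. Proposition~\ref{prop.count} with
$a=r$ gives
\[
\mathcal N\le(8dS)^r\,(4dt)^{(K+2J)r}\,(2d^2r^2)^\rho\,t^{-2Jr},
\]
so that
\begin{equation}\label{eq.final}
\mathcal N^{1/r}\le8dS\cdot(4d)^{K+2J}\cdot t^K\cdot(2d^2r^2)^\epsilon.
\end{equation}
By \eqref{eq.st} and \eqref{eq.exponents}, and since $l\le\log_2(4kr)$, we have
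\[
S\le C_1r^{1/d+2\epsilon},\qquad t^K\le C_1r^{1+2\epsilon},
\]
where $C_1$ depends on $\epsilon$ only. As $d\ge3$, all such constants can be absorbed into
a power of $d$, and \eqref{eq.final} becomes
\[
\mathcal N\le d^{\,C_2r}\,r^{(1+1/d+6\epsilon)r},\qquad C_2=C_2(\epsilon).
\]
Finally, $r\le2m$ and $r^r\le6^mm^m$. Replacing $\epsilon$ with $\epsilon/6$, we obtain the
theorem. \qed

\subsection{Proof of Theorem~\ref{th.local}}\label{proof.local}
Fix a vector representing $x$, and let $\mathcal N_x$ be the number of planes containing
it. The point $x$ is regular in each of them. By the second assertion of
Corollary~\ref{cor.good}, the tuples $(y,v)$ completing $x$ to a good pair form a dense
open subset of $\Lambda^{K+J-1}$ for each such plane $\Lambda$.

We can therefore repeat the argument of \S\ref{proof.main} with $A_1$ replaced by the
single point $x$. Now $N=(K-1+2J)r$ and $\dot x=0$; the common kernel of the differentials
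of \eqref{eq.A}, \eqref{eq.B} still embeds into $E(p,v)$. Proposition~\ref{prop.count}
applies with $a=0$, so the factor $8dS$ is absent from the estimate:
\[
\mathcal N_x^{1/r}\le(4d)^{K+2J}\,t^K\,(2d^2r^2)^\epsilon\le d^{\,C_3}r^{1+4\epsilon},
\qquad C_3=C_3(\epsilon).
\]
The statement follows as above. \qed

\end{document}
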